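\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}

\title{A short proof of the classification of\\
positive quasi-triangular structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\begin{abstract}
A unique factorization $G=G_+G_-$ of a finite group defines a Hopf
algebra with a basis indexed by $G$. Lu, Yan and Zhu determined all its
quasi-triangular structures having non-negative coefficients in this
basis. We give a short proof of their theorem. Projecting one leg of
such a structure to the group algebra of $G_-$ yields a retraction
$G\to G_-$, and hence a Drinfeld twist. After twisting, the
quasi-triangularity axioms are the axioms of a crossed module. Both
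directions of the theorem follow together.
\end{abstract}

\section{Introduction}

Let $G=G_+G_-$ be a unique factorization of a finite group. The
bicrossproduct $H=H(G;G_+,G_-)$ has a basis indexed by $G$ in which all
structure constants are non-negative. Lu, Yan and Zhu proved in
\cite{lyz1} that every finite dimensional complex Hopf algebra with such
a basis is of this type (see \cite{cj} for a recent proof). In
\cite{lyz2} they classified the positive quasi-triangular structures $R$
on $H$ by pairs of homomorphisms $\xi,\eta:G_+\to G_-$. Their proof
locates the support of $R$ by means of bisections of a groupoid, turns
the axioms into functional equations, and compares $R\Delta$ with
$(\tau\Delta)R$ term by term, using a list of ten identities that relate
$\xi$ and $\eta$ to the mutual actions of $G_+$ and $G_-$.

In this paper we prove the full theorem by normalizing $R$ first and
classifying it afterwards. The image of $R$ in $H\ot{\bf C}G_-$ already
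determines $\xi$ and shows that it extends to a retraction of $G$ onto
$G_-$. The retraction gives a twist that turns $R$ into a family of
positive group-like elements, and such families can be listed at once.
Bisections and functional equations are not needed, only one of the ten
identities is used, and the formula for $R$ requires no separate
verification. Apart from the definition of $H$, we quote only two
textbook facts, valid for all finite dimensional Hopf algebras.

Several ingredients are known. The twist is, up to conventions, that of
\cite[Section 4]{lyz2}, where it is applied after the classification; in
the triangular case it goes back to Etingof and Gelaki \cite{eg}. The
remark that a positive character of a finite group is trivial is also
used in \cite{lyz2}. The braiding attached to a finite crossed module is
found in Bantay \cite{ba}; see also \cite{ms}. The point of the present
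argument is that the twist can be read off from an unknown positive $R$
before anything else has been proved about it.

There are other approaches to these structures. Takeuchi's survey
\cite{ta} treats them diagrammatically and includes a construction due to
Masuoka. (The survey was not available to us, and we follow the account
in \cite{aa}. As we recall it, Masuoka uses a cocycle deformation, so we
claim no novelty for constructing $R$ by a twist.) Aguiar and
Andruskiewitsch \cite{aa} classify the braidings on set-theoretical
representations of a matched pair of groupoids by computing the center of
that category; for the statement about all positive $R$ they refer to
\cite{lyz2}. Natale \cite{na} and Nikshych \cite{ni} study arbitrary
braidings through the classification of fusion subcategories of group
doubles, where pairs of commuting normal subgroups appear, as they do
below. None of these results is used in our proof.

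\section{Positive quasi-triangular structures and crossed modules}
\label{sec_statement}

Let $G$ be a finite group with subgroups $G_+$ and $G_-$ such that
multiplication $G_+\times G_-\to G$ is bijective. The letters $u,v,w$
denote elements of $G_+$, and $x,y$ denote elements of $G_-$. Define
${}^xu,\,u^x\in G_+$ and $x^u,\,{}^ux\in G_-$ by
\[
xu=({}^xu)(x^u),\qquad ux=({}^ux)(u^x).
\]
The Hopf algebra $H=H(G;G_+,G_-)$ has the basis $\{g\}$, $g\in G$, and
the structure maps
\[
\begin{array}{c}
\{ux\}\{vy\}=\delta_{u^x,v}\{uxy\},\qquad 1=\sum_u\{u\},\\[5pt]
\Delta\{ux\}=\sum_v\{uv^{-1}({}^vx)\}\ot\{vx\},\qquad
\epsilon\{ux\}=\delta_{u,e},\qquad S\{g\}=\{g^{-1}\}.
\end{array}
\]
An element of $H$ or $H\ot H$ is {\em positive} if its coefficients in
this basis are non-negative. Products of positive elements are positive.

Let $\tau$ be the flip of $H\ot H$, and write $R_{21}=\tau R$. An
invertible $R\in H\ot H$ is a {\em quasi-triangular structure} if
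\begin{gather}
\tau\Delta(h)\,R=R\,\Delta(h)\qquad(h\in H),\label{q1}\\
(\Delta\ot\id)R=R_{13}R_{23},\qquad
(\id\ot\Delta)R=R_{13}R_{12},\label{q2}\\
(\epsilon\ot\id)R=(\id\ot\epsilon)R=1.\label{q3}
\end{gather}
The result to be proved is Theorem 1 of \cite{lyz2}.

\begin{thm}[Lu, Yan and Zhu]\label{main}
For homomorphisms $\xi,\eta:G_+\to G_-$, put
\[
G_+'=\{u\xi(u)^{-1}:u\in G_+\},\qquad
G_+''=\{\eta(u)^{-1}u:u\in G_+\},
\]
and define $F:G_+'\to G_+''$ by $F(u\xi(u)^{-1})=\eta(u)u^{-1}$.
The positive quasi-triangular structures on $H$ are exactly the elements
\begin{equation}\label{R}
R=\sum_{u,v\in G_+}\{u(\eta(v)^u)^{-1}\}\ot\{v\xi(u)\},
\end{equation}
where $(\xi,\eta)$ runs over the pairs such that

{\em (a)} $G_+'$ and $G_+''$ are normal subgroups of $G$;

{\em (b)} $F$ is an isomorphism of groups.
\end{thm}

We first restate (a) and (b). A {\em retraction} is a homomorphism
$G\to G_-$ that is the identity on $G_-$. It is determined by its
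restriction to $G_+$, and we use the same letter for both. If $A$ is a
normal subgroup of $G$, a homomorphism $\pa:A\to G_-$ is a {\em crossed
module} if, for all $a,b\in A$ and $x\in G_-$,
\begin{align}
\pa(xbx^{-1})&=x\,\pa(b)\,x^{-1},\label{c1}\\
\pa(b)^{-1}a\,\pa(b)&=b^{-1}ab.\label{c2}
\end{align}

\begin{prop}\label{groups}
Let $\xi:G_+\to G_-$ be a homomorphism.
\begin{enumerate}
\item $G_+'$ is a normal subgroup if and only if $\xi$ extends to a
retraction, and this holds if and only if
\begin{equation}\label{ret}
x\,\xi(u)=\xi({}^xu)\,x^u\qquad(x\in G_-,\ u\in G_+).
\end{equation}
\item Suppose that $\xi$ is a retraction, with kernel $A=G_+'$. The
formula
\begin{equation}\label{eta}
\eta(v)=\pa(v\xi(v)^{-1})\,\xi(v)
\end{equation}
gives a bijection from the crossed modules $\pa:A\to G_-$ to the
homomorphisms $\eta$ for which $(\xi,\eta)$ satisfies {\em (a)} and
{\em (b)}.
\end{enumerate}
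\end{prop}

\noindent{\em Proof}: 1. The only possible extension is
$ux\mapsto\xi(u)x$. Since $ux\cdot vy=u({}^xv)\cdot x^vy$, it is a
homomorphism exactly when (\ref{ret}) holds, and then its kernel is
$G_+'$. Conversely, $G_+'$ meets each coset $uG_-$ once. If it is a normal
subgroup, then $G=G_+'\rtimes G_-$, and the projection to $G_-$ extends
$\xi$.

2. The set $G_+''$ consists of the inverses of the elements
$v\eta(v)^{-1}$. By the first part, it is a normal subgroup exactly when
$\eta$ extends to a retraction. The retractions of $G=A\rtimes G_-$ are
the maps $ax\mapsto\pa(a)x$, where $\pa:A\to G_-$ is a homomorphism
satisfying (\ref{c1}); on $G_+$ this is (\ref{eta}). The map $F$ is always
bijective, and (\ref{eta}) gives $F(a)=\pa(a)a^{-1}$. Hence
\[
F(ab)=\pa(a)\,F(b)\,a^{-1},\qquad F(a)F(b)=\pa(a)\,a^{-1}F(b).
\]
So (b) says that every $F(b)=\pa(b)b^{-1}$ centralizes $A$, which is
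(\ref{c2}).
\hfill$\Box$

\section{Proof of the classification}
\label{sec_proof}

We use two standard facts about a finite dimensional Hopf algebra $H$.
\begin{itemize}
\item[(I)] Every quasi-triangular structure satisfies
$R=(\id\ot S)(R^{-1})$ \cite[Theorem VIII.2.4]{ka}.
\item[(II)] Let $T\in H\ot H$ be a {\em twist}, that is, an invertible
element with $(\epsilon\ot\id)T=(\id\ot\epsilon)T=1$ and
$T_{12}\,(\Delta\ot\id)T=T_{23}\,(\id\ot\Delta)T$. Then
$\Delta'=T\Delta(\cdot)T^{-1}$ makes the algebra $H$ into a Hopf algebra
$H'$ with the same counit, and $R\mapsto T_{21}RT^{-1}$ is a bijection
from the quasi-triangular structures on $H$ to those on $H'$
\cite[Theorem 2.3.4]{mj}. The inverse bijection is given by the twist
$T^{-1}$ of $H'$.
\end{itemize}

If group elements are factored in the order $G_-G_+$, the product and
coproduct of $H$ read
\[
\{xu\}\{yv\}=\delta_{u,\,{}^yv}\{xyv\},\qquad
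\Delta\{xw\}=\sum_{uv=w}\{xu\}\ot\{x^uv\}.
\]
For the first formula, note that $xu\,y^v=xyv$ when $u={}^yv$. For the
second, note that the terms of $\Delta\{g\}$ are $\{gv^{-1}\}\ot\{yv\}$,
one for each $v\in G_+$, where $y$ is determined by $gv^{-1}\in G_+y$.

Put $p_u=\{u\}$ and $t_x=\sum_u\{xu\}$, so that $\{xu\}=t_xp_u$. The
$p_u$ are orthogonal idempotents with sum $1$, and
\begin{equation}\label{gen}
\begin{array}{c}
t_xt_y=t_{xy},\qquad t_e=1,\qquad t_xp_ut_x^{-1}=p_{\,{}^xu},\\[5pt]
\Delta p_w=\sum_{uv=w}p_u\ot p_v,\qquad
\Delta t_x=\sum_u t_xp_u\ot t_{x^u}.
\end{array}
\end{equation}
These formulas show that
\[
\pi:H\to{\bf C}G_-,\qquad \pi(t_xp_u)=\delta_{u,e}\,x,
\]
is a homomorphism of bialgebras.

\begin{prop}\label{project}
If $R$ is a positive quasi-triangular structure on $H$, there is a unique
retraction $\xi$ such that
\begin{equation}\label{Q}
(\id\ot\pi)R=\sum_u p_u\ot\xi(u).
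\end{equation}
\end{prop}

\noindent{\em Proof}: Write $Q=(\id\ot\pi)R=\sum_xq_x\ot x$. The $q_x$
are positive, and $\sum_xq_x=1$ by (\ref{q3}). No cancellation can occur
in this sum, so each $q_x$ is a linear combination of the $p_u$. The
second equation in (\ref{q2}) gives $q_x^2=q_x$. Thus each $p_u$ occurs in
exactly one $q_x$, with coefficient $1$. This proves (\ref{Q}) for a
unique map $\xi:G_+\to G_-$. The first equation in (\ref{q2}) gives
$\xi(uv)=\xi(u)\xi(v)$. Finally, applying $\id\ot\pi$ to (\ref{q1}) with
$h=t_x$ gives $(t_x\ot x)\,Q=Q\sum_ut_xp_u\ot x^u$, that is,
\[
\sum_ut_xp_u\ot x\,\xi(u)=\sum_ut_xp_u\ot\xi({}^xu)\,x^u.
\]
This is (\ref{ret}).
\hfill$\Box$

\bigskip

Now fix any retraction $\xi$, with kernel $A$. We relabel the idempotents
by $A$, writing $p_a=p_u$ when $aG_-=uG_-$, that is, when
$a=u\xi(u)^{-1}$. Then $t_xp_at_x^{-1}=p_{xax^{-1}}$ and
$\pi(t_xp_a)=\delta_{a,e}\,x$. From here on, $a,b,c$ denote elements of
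$A$.

\begin{prop}\label{twist}
The element $T=\sum_up_u\ot t_{\xi(u)}$ is a twist, and the coproduct of
the twisted Hopf algebra $H'$ is given by
\begin{equation}\label{new}
\Delta't_x=t_x\ot t_x,\qquad \Delta'p_c=\sum_{ab=c}p_a\ot p_b.
\end{equation}
\end{prop}

\noindent{\em Proof}: The inverse of $T$ is
$\sum_up_u\ot t_{\xi(u)}^{-1}$, and the counit conditions are clear. By
(\ref{gen}) and (\ref{ret}),
\[
T\,\Delta(t_x)=\sum_ut_xp_u\ot t_{\xi({}^xu)x^u}=(t_x\ot t_x)\,T.
\]
This is the first formula. Together with $(\Delta\ot\id)T=T_{13}T_{23}$,
which holds because $\xi$ is a homomorphism, it gives
\[
T_{23}\,(\id\ot\Delta)T=\sum_up_u\ot T\Delta(t_{\xi(u)})
=T_{12}T_{13}T_{23}=T_{12}\,(\Delta\ot\id)T.
\]
Conjugation by $T$ takes $p_u\ot p_v$ to $p_a\ot p_b$, where
$a=u\xi(u)^{-1}$ and $b=\xi(u)v\xi(uv)^{-1}$. Since $ab=uv\,\xi(uv)^{-1}$,
the second formula follows.
\hfill$\Box$

\begin{prop}\label{normal}
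The positive quasi-triangular structures $R'$ on $H'$ satisfying
$(\id\ot\pi)R'=1\ot e$ are exactly the elements
\begin{equation}\label{Rd}
R_\pa=\sum_{b\in A}t_{\pa(b)}^{-1}\ot p_b,
\end{equation}
where $\pa:A\to G_-$ is a crossed module.
\end{prop}

\noindent{\em Proof}: Let $R'$ be such a structure, and apply
$\id\ot\id\ot\pi$ to $(\id\ot\Delta')R'=R'_{13}R'_{12}$. The right side
becomes $R'\ot e$. On the left,
$(\id\ot\pi)\Delta'(t_xp_b)=t_xp_b\ot x$. Hence only basis elements with
$x=e$ occur in the second leg of $R'$, and
\[
R'=\sum_b\gamma_b\ot p_b
\]
with each $\gamma_b$ positive and non-zero. For an element of this form,
(\ref{q2}) says
\[
\Delta'\gamma_b=\gamma_b\ot\gamma_b,\qquad \gamma_{ab}=\gamma_b\gamma_a.
\]
If $\gamma=\sum f(x,a)\,t_xp_a$ is positive, non-zero and satisfies
$\Delta'\gamma=\gamma\ot\gamma$, then (\ref{new}) gives
$f(x,a)f(y,b)=\delta_{x,y}f(x,ab)$. So $f(x,\cdot)$ is non-zero for
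exactly one $x$, and for this $x$ it is a character of the finite group
$A$. Its values are non-negative roots of unity, so $\gamma=t_x$.
Therefore $R'=R_\pa$ for a homomorphism $\pa$.

Conversely, for every homomorphism $\pa:A\to G_-$, the element $R_\pa$ is
positive and invertible, and it satisfies (\ref{q2}) and (\ref{q3}) in
$H'$, as well as $(\id\ot\pi)R_\pa=1\ot e$. It remains to test (\ref{q1})
on the generators. For $h=t_x$, it says that $R_\pa$ commutes with
$t_x\ot t_x$, which is (\ref{c1}). For $h=p_c$, we have
\[
R_\pa\,\Delta'(p_c)\,R_\pa^{-1}
=\sum_{ab=c}p_{\pa(b)^{-1}a\pa(b)}\ot p_b,\qquad
\tau\Delta'(p_c)=\sum_{ab=c}p_{b^{-1}ab}\ot p_b.
\]
These agree for all $c$ exactly when (\ref{c2}) holds.
\hfill$\Box$

\bigskip

\noindent{\em Proof of Theorem \ref{main}}: By Proposition \ref{project},
it is enough to fix a retraction $\xi$ and find the positive
quasi-triangular structures $R$ satisfying (\ref{Q}). Since $T$ and
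$T^{-1}$ are positive, $R$ is positive if and only if $R'=T_{21}RT^{-1}$
is. Since
\[
(\id\ot\pi)T_{21}=1\ot e,\qquad (\id\ot\pi)T=\sum_up_u\ot\xi(u),
\]
condition (\ref{Q}) is equivalent to $(\id\ot\pi)R'=1\ot e$. By (II) and
Proposition \ref{normal}, the structures sought are therefore exactly the
elements $R=T_{21}^{-1}R_\pa T$, with $\pa$ a crossed module. By
Proposition \ref{groups}, the pairs $(\xi,\pa)$ correspond bijectively to
the pairs $(\xi,\eta)$ satisfying (a) and (b).

It remains to write $R$ in the basis. By (\ref{eta}),
$R_\pa^{-1}T_{21}=\sum_vt_{\eta(v)}\ot p_v$, so
\[
R^{-1}=T^{-1}R_\pa^{-1}T_{21}
=\sum_{u,v}p_ut_{\eta(v)}\ot\{\xi(u)^{-1}v\}.
\]
Applying (I) and replacing $v$ by $v^{-1}$, we get
\[
R=\sum_{u,v}p_ut_{\eta(v)}^{-1}\ot\{v\xi(u)\}.
\]
This is (\ref{R}), because
$p_ut_y^{-1}=t_y^{-1}p_{\,{}^yu}=\{y^{-1}({}^yu)\}=\{u(y^u)^{-1}\}$.
\hfill$\Box$

\section{Normal forms and triangular structures}

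Comparing (\ref{new}) with (\ref{gen}) shows that $H'$ is $H(G;A,G_-)$.
So the proof also gives the normal form of \cite[Section 4]{lyz2}: every
positive $R$ twists to a structure $R_\pa$, whose homomorphism $\xi$ is
trivial. The description of the triangular case in
\cite[Section 5]{lyz2} follows as well.

\begin{cor}
The positive quasi-triangular structures on $H$ correspond bijectively to
the ordered pairs of normal complements of $G_-$ in $G$ that centralize
each other. Such a structure satisfies $R_{21}R=1\ot1$ if and only if the
two complements coincide.
\end{cor}

\noindent{\em Proof}: The structure $R$ determines $\xi$ by (\ref{Q}), and
then determines $R_\pa$ and $\eta$. Retractions correspond to normal
complements through their kernels. The proof of Proposition \ref{groups}
shows that, given (a), condition (b) says that $G_+''=F(A)$ centralizes
$G_+'=A$. This proves the first claim.

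Next, $T(R_{21}R)T^{-1}=(R_\pa)_{21}R_\pa$, and $\id\ot\pi$ maps this
element to $\sum_bp_b\ot\pa(b)^{-1}$. So $R_{21}R=1\ot1$ forces $\pa$ to
be trivial. Conversely, if $\pa$ is trivial, then $R_\pa=1\ot1$. By
(\ref{eta}), $\pa$ is trivial exactly when $\xi=\eta$.
\hfill$\Box$

\section{An example}

Following \cite[Section 7]{lyz2}, factor $G\times G$ as the product of
$G_+\times G_-$ and the diagonal. The resulting Hopf algebra is the
Drinfeld double of $H$. The subgroups $G\times\{e\}$ and $\{e\}\times G$
are commuting normal complements of the diagonal. Identifying the first
of them and the diagonal with $G$, we find that $\pa$ is the identity of
$G$. Then (\ref{new}) is the coproduct of the double of the group $G$, and
$R_\pa=\sum_{b\in G}t_b^{-1}\ot p_b$. Proposition \ref{twist} thus
recovers the theorem of Beggs, Gould and Majid \cite{bgm} that the doubles
of $H$ and of $G$ differ by a twist.

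\end{document}
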